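\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title[Initial-to-final-state inverse problem: a short proof]
{The initial-to-final-state inverse problem with singular potentials:
a short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum system with Hamiltonian $-\Delta+V$ on $\R^n$ is observed only at
the times $0$ and $T$. Ca\~nizares, Caro, Parissis and Zacharopoulos proved
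that the resulting \emph{initial-to-final-state} map determines a
time-independent potential $V\in L^1(\R^n)\cap L^q(\R^n)$, where $q>1$ in the
plane and $q\ge n/2$ in higher dimensions. Their proof uses resolvent estimates
and an orthogonality relation for solutions that are not square integrable.

We give a short proof that uses neither. The map commutes with the evolution
over a short time, and testing this identity on a Gaussian produces an explicit
formula for $V$ at almost every point. The critical exponent $q=n/2$ needs no
separate treatment, and for finite $q$ the assumption $V\in L^1(\R^n)$ can be
dropped.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the recovery of the potential in the Schr\"odinger equation
from the evolution operator at one time $T>0$. Let $n\ge2$, let $V=V(x)$ be
complex valued, and consider
\begin{equation}\label{eq:IVP}
\begin{cases}
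i\partial_t u=-\Delta u+Vu &\text{in }(0,T)\times\R^n,\\
u(0,\cdot)=f &\text{in }\R^n.
\end{cases}
\end{equation}
Our potentials belong to $L^q(\R^n)$ with
\begin{equation}\label{eq:q}
q>1\quad\text{if }n=2,\qquad q\ge n/2\quad\text{if }n\ge3.
\end{equation}
In this range \eqref{eq:IVP} is well posed in $L^2(\R^n)$; see \cite{RV,IK} and
Proposition~\ref{prop:wp} below. We write $\U_tf\coloneqq u(t,\cdot)$. The
bounded operator $\U_T$ on $L^2(\R^n)$ is the \emph{initial-to-final-state map}.

The problem of determining $V$ from $\U_T$ was posed by Caro and Ruiz, who
solved it for time-dependent potentials with super-exponential decay
\cite{CR1,CR2}. For time-independent potentials, Ca\~nizares, Caro, Parissis
and Zacharopoulos first treated bounded potentials with super-linear decay
\cite{CCPZ1}. Stability estimates for bounded potentials were later given in
\cite{CZ}. Our aim is a simpler proof of the following result on singular
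potentials, which is the main theorem of \cite{CCPZ2}.

\begin{theorem}[Ca\~nizares--Caro--Parissis--Zacharopoulos]\label{th:main}
Suppose that $q\le\infty$ satisfies \eqref{eq:q}, and let $\U_T^1,\U_T^2$ be
the initial-to-final-state maps of two time-independent potentials
$V_1,V_2\in L^1(\R^n)\cap L^q(\R^n)$. If $\U_T^1=\U_T^2$, then $V_1=V_2$ almost
everywhere.
\end{theorem}

We deduce it from a reconstruction formula. For $y\in\R^n$ and $\tau>0$,
consider the solution of the \emph{free} equation given by
\begin{equation}\label{eq:G}
G_\tau(t)\coloneqq e^{it\Delta}g_\tau,\qquad
g_\tau(x)\coloneqq(2\pi\tau)^{-n/4}e^{-|x-y|^2/(4\tau)}.
\end{equation}
It has unit $L^2$ norm at every time and does not depend on $V$. We write
$\langle f,g\rangle\coloneqq\int_{\R^n}f\overline g$.

\begin{theorem}\label{th:formula}
Suppose that $q<\infty$ satisfies \eqref{eq:q}, and let $V\in L^q(\R^n)$. Then,
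for almost every $y\in\R^n$,
\begin{equation}\label{eq:formula}
V(y)=\lim_{\tau\to0^+}
\frac{\langle\U_TG_\tau(\tau),G_\tau(T+\tau)\rangle
-\langle\U_TG_\tau(0),G_\tau(T)\rangle}{i\tau}.
\end{equation}
\end{theorem}

No $L^1$ assumption is made here. Without it the exponent $q=\infty$ has to be
excluded, since $V$ and $V+2\pi/T$ have the same map $\U_T$.

\medskip
\noindent\textbf{Outline of the proof.}
Because $V$ does not depend on time, we have
\begin{equation}\label{eq:commute}
\U_T\,\U_\tau=\U_\tau\,\U_T.
\end{equation}
We apply both sides to $G_\tau(0)$ and pair the results with $G_\tau(T+\tau)$.

On the left, the short step $\U_\tau$ comes first. It acts while the Gaussian
is concentrated within distance about $\tau^{1/2}$ of $y$, so the potential
contributes the factor $e^{-i\tau V(y)}$, up to an error $o(\tau)$. On the
right, the short step comes last. By then the Gaussian has spread to width
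about $T\tau^{-1/2}$, and the contribution of the potential during this step is
$o(\tau)$. Equating the two sides gives \eqref{eq:formula}. About the long step
we only need to know that $\U_T$ is bounded and that
$\langle\U_TG_\tau(0),G_\tau(T)\rangle\to1$, with no rate.

To our knowledge, the only earlier proof of Theorem~\ref{th:main} is the one in
\cite{CCPZ2}. It builds stationary states from the Kenig--Ruiz--Sogge resolvent
estimate, refines that estimate for $q=n/2$, and extends an Alessandrini-type
identity to these states. None of these steps is needed here. Apart from
elementary real analysis, we use only the solvability of the direct problem in
Strichartz spaces, on which \cite{CCPZ2} also relies.

Several ingredients have precedents. Identity \eqref{eq:commute} is a form of
conservation of energy, and Li, Zou and Hsieh \cite{LZH} used that conservation
law to recover local many-body Hamiltonians from pairs of initial and final
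states. Data concentrating at a point, and Gaussians in particular, were used
by Murphy \cite{M} and by Killip, Murphy and Visan \cite{KMV} to recover
nonlinearities from scattering maps. Comparing the true and free evolutions on
states that leave the interaction region quickly is the idea behind the
time-dependent inverse scattering method of Enss and Weder \cite{EW}. We use no
result from these works.

Section~\ref{sec:prelim} fixes notation and reviews the direct problem.
Section~\ref{sec:gauss} estimates the product of the potential and the
Gaussian, and Section~\ref{sec:compare} shows that this product controls the
effect of the potential on the evolution. Both theorems are proved in
Section~\ref{sec:proof}.

\section{Preliminaries: Function spaces and Strichartz estimates}
\label{sec:prelim}

The material in this section is standard and is included for completeness.

\subsection{Exponents and function spaces}
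Until \S\ref{sec:unique}, we fix a finite $q$ satisfying \eqref{eq:q} and a
potential $V\in L^q(\R^n)$. We abbreviate $\|\cdot\|_{L^s(\R^n)}$ to
$\|\cdot\|_s$, and primes denote conjugate exponents. Constants implicit in
$\lesssim$ depend only on $n,q,V$ and $T$. Define $p,\theta,r$ by
\begin{equation}\label{eq:exp}
\frac1q+\frac2p=1,\qquad
\theta\coloneqq\frac n{2q}=\frac n2-\frac np=\frac n{p'}-\frac n2,\qquad
r\coloneqq\frac2\theta.
\end{equation}
Then $2<p<\infty$, $0<\theta\le1$, $\theta<n/2$ and $2\le r<\infty$. Since
$1/p'=1/q+1/p$, we have $p'<q$ and
\begin{equation}\label{eq:holder}
\|Wh\|_{p'}\le\|W\|_q\|h\|_p\qquad\text{for }W\in L^q(\R^n),\ h\in L^p(\R^n).
\end{equation}
For solutions and for source terms we use, respectively, the spaces
\begin{align*}
X(a,b)&\coloneqq C\big([a,b];L^2(\R^n)\big)\cap L^r\big((a,b);L^p(\R^n)\big),\\
N(a,b)&\coloneqq L^{r'}\big((a,b);L^{p'}(\R^n)\big).
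\end{align*}

\subsection{Strichartz estimates and well-posedness}
The pair $(r,p)$ is admissible, because $2/r+n/p=n/2$, $r\ge2$ and $p<\infty$.
The Strichartz estimates \cite[Corollary~1.4]{KT} state that the function
\[
v(t)=e^{it\Delta}f-i\int_0^te^{i(t-s)\Delta}\big(F_1(s)+F_2(s)\big)\,\dd s
\]
belongs to $X(0,b)$ and satisfies
\begin{equation}\label{eq:strichartz}
\|v\|_{X(0,b)}\le
C_0\big(\|f\|_2+\|F_1\|_{N(0,b)}+\|F_2\|_{L^1((0,b);L^2(\R^n))}\big)
\end{equation}
whenever the right side is finite. Here $C_0$ depends only on $n$ and $q$.

\begin{proposition}\label{prop:wp}
Let $0<b\le2T$, $f\in L^2(\R^n)$ and $F\in N(0,b)$. There is exactly one
$u\in X(0,b)$ with $(i\partial_t+\Delta-V)u=F$ and $u(0)=f$. It satisfies
\begin{gather}
u(t)=e^{it\Delta}f-i\int_0^te^{i(t-s)\Delta}\big(Vu(s)+F(s)\big)\,\dd s,
\label{eq:duhamel}\\
\|u\|_{X(0,b)}\lesssim\|f\|_2+\|F\|_{N(0,b)}.\label{eq:apriori}
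\end{gather}
\end{proposition}

\begin{proof}
If $u\in X(0,b)$, then $Vu\in N(0,b)$ by \eqref{eq:holder} and $r'\le r$. Also,
$L^{p'}(\R^n)\subset H^{-1}(\R^n)$ by the Sobolev embedding. Hence the
initial-value problem is equivalent to Duhamel's formula \eqref{eq:duhamel},
with the integral taken in $H^{-1}(\R^n)$.

For $M>0$, apply \eqref{eq:strichartz} with $F_1=V\ind_{\{|V|>M\}}u$ and
$F_2=V\ind_{\{|V|\le M\}}u$. If $b\le\delta\le1$, this shows that the right
side of \eqref{eq:duhamel} is an affine map of $u\in X(0,b)$ with Lipschitz
constant at most
\[
C_0\big(\|V\ind_{\{|V|>M\}}\|_q+M\delta\big).
\]
Choose first $M$ and then $\delta$ so that this is at most $1/2$. The
contraction principle proves the proposition for $b\le\delta$. For general $b$,
apply this case on at most $\lceil2T/\delta\rceil$ consecutive intervals.
\end{proof}

Taking $F=0$ defines $\U_t$ for $0\le t\le2T$. A time translate of a solution
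is again a solution, so uniqueness gives $\U_t\,\U_s=\U_{t+s}$ for $s,t\ge0$
with $s+t\le2T$. In particular, \eqref{eq:commute} holds for $0<\tau\le T$.

\section{Gaussian solutions of the free Schr\"odinger equation}\label{sec:gauss}

In this section we estimate $VG_\tau$ on the three time intervals that occur in
the proof. Since $V\in L^{p'}_{\mathrm{loc}}(\R^n)$, the Lebesgue
differentiation theorem shows that almost every $y\in\R^n$ satisfies
\begin{equation}\label{eq:lebesgue}
m(s)\coloneqq\frac1{|B(y,s)|}\int_{B(y,s)}|V(x)-V(y)|^{p'}\,\dd x
\longrightarrow0\qquad\text{as }s\to0^+.
\end{equation}
We fix such a point $y$. No uniformity in $y$ is needed below.

The solution \eqref{eq:G} is explicit:
\[
G_\tau(t,x)=(2\pi\tau)^{-n/4}\Big(1+\frac{it}\tau\Big)^{-n/2}
\exp\Big(-\frac{|x-y|^2}{4(\tau+it)}\Big).
\]
Its modulus is therefore $|G_\tau(t)|=\gamma_{\rho_\tau(t)}$, where
\begin{equation}\label{eq:width}
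\gamma_\rho(x)\coloneqq(2\pi\rho^2)^{-n/4}e^{-|x-y|^2/(4\rho^2)},\qquad
\rho_\tau(t)\coloneqq\Big(\tau+\frac{t^2}\tau\Big)^{1/2}.
\end{equation}
By scaling and \eqref{eq:exp},
\begin{equation}\label{eq:norms}
\|\gamma_\rho\|_{p'}\lesssim\rho^{\theta},\qquad
\|\gamma_\rho\|_{p}\lesssim\rho^{-\theta},\qquad
\|\gamma_\rho\|_\infty\le\rho^{-n/2}.
\end{equation}

\begin{lemma}\label{lem:gauss}
We have
\begin{alignat}{2}
\|(V-V(y))\gamma_\rho\|_{p'}&=o(\rho^\theta)
&\qquad&\text{as }\rho\to0^+,\label{eq:narrow}\\
\|V\gamma_\rho\|_{p'}&=o(\rho^{-\theta})
&&\text{as }\rho\to\infty.\label{eq:wide}
\end{alignat}
Moreover, $\sup_{\rho>0}\|V\gamma_\rho\|_{p'}<\infty$.
\end{lemma}

\begin{proof}
The function $m$ is bounded on $(0,\infty)$. Indeed, it tends to zero at the
origin, and $m(s)^{1/p'}\le|V(y)|+|B(y,s)|^{-1/q}\|V\|_q$. Set
$k(s)\coloneqq(2\pi)^{-np'/4}e^{-p's^2/4}$, so that
\[
\gamma_\rho(x)^{p'}=\rho^{-np'/2}k(|x-y|/\rho)
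=\rho^{-np'/2}\int_0^\infty\ind_{B(y,\rho s)}(x)\,|k'(s)|\,\dd s.
\]
Since $n-np'/2=\theta p'$, Tonelli's theorem gives
\[
\|(V-V(y))\gamma_\rho\|_{p'}^{p'}
=\rho^{\theta p'}|B(0,1)|\int_0^\infty m(\rho s)\,s^n|k'(s)|\,\dd s.
\]
The last integral tends to zero as $\rho\to0^+$ by dominated convergence. This
proves \eqref{eq:narrow}.

Next, split $V$ at $|x|=R$. By \eqref{eq:holder} and \eqref{eq:norms},
\[
\rho^\theta\|V\gamma_\rho\|_{p'}\lesssim
\rho^{\theta-n/2}\|V\ind_{\{|x|\le R\}}\|_{p'}+\|V\ind_{\{|x|>R\}}\|_q.
\]
Recall that $\theta<n/2$ and $q<\infty$. Letting $\rho\to\infty$ and then
$R\to\infty$ proves \eqref{eq:wide}.

Finally, $\|V\gamma_\rho\|_{p'}$ is bounded near $\rho=0$ by \eqref{eq:narrow}
and the first estimate in \eqref{eq:norms}. It is bounded away from $\rho=0$
because $\|V\gamma_\rho\|_{p'}\lesssim\rho^{-\theta}$ by \eqref{eq:holder}.
\end{proof}

\begin{corollary}\label{cor:gauss}
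As $\tau\to0^+$,
\begin{align}
\|(V-V(y))G_\tau\|_{N(0,\tau)}&=o(\tau),\label{eq:early}\\
\|VG_\tau\|_{N(T,T+\tau)}&=o(\tau),\label{eq:late}\\
\|VG_\tau\|_{N(0,T)}&=o(1).\label{eq:whole}
\end{align}
\end{corollary}

\begin{proof}
By \eqref{eq:width}, we have $\rho_\tau(t)\le(2\tau)^{1/2}$ for $0<t<\tau$, and
$\rho_\tau(t)\ge T\tau^{-1/2}$ for $t>T$. So Lemma~\ref{lem:gauss} shows that
the spatial $L^{p'}$ norms in \eqref{eq:early} and \eqref{eq:late} are
$o(\tau^{\theta/2})=o(\tau^{1/r})$, uniformly in $t$. Taking the $L^{r'}$ norm
over an interval of length $\tau$ contributes the factor $\tau^{1/r'}$. This
proves \eqref{eq:early} and \eqref{eq:late}.

For fixed $t>0$ we have $\rho_\tau(t)\ge t\tau^{-1/2}\to\infty$, so
$\|VG_\tau(t)\|_{p'}\to0$ by \eqref{eq:wide}. These norms are bounded uniformly
in $t$ and $\tau$ by the lemma, and $r'<\infty$. Dominated convergence gives
\eqref{eq:whole}.
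\end{proof}

\section{Comparison with the free evolution}\label{sec:compare}

We need two consequences of Proposition~\ref{prop:wp}. In the first, a free
solution supplies the initial state. In the second, it serves as a test
function and the initial state is arbitrary.

\begin{lemma}\label{lem:compare}
Let $G(s)=e^{is\Delta}g$ with $g$ a Schwartz function, and let $0<t\le T$. For
all $c\in\C$, $f\in L^2(\R^n)$ and $a\ge0$,
\begin{align}
\big\|\U_tG(0)-e^{-ict}G(t)\big\|_2
&\lesssim e^{|c|T}\,\|(V-c)G\|_{N(0,t)},\label{eq:forward}\\
\big|\langle\U_tf,G(a+t)\rangle-\langle f,G(a)\rangle\big|
&\lesssim\|f\|_2\,\|VG\|_{N(a,a+t)}.\label{eq:dual}
\end{align}
\end{lemma}

\begin{proof}
The function $w(s)\coloneqq\U_sG(0)-e^{-ics}G(s)$ belongs to $X(0,t)$ and
solves
\[
(i\partial_s+\Delta-V)w=e^{-ics}(V-c)G,\qquad w(0)=0.
\]
Thus \eqref{eq:forward} follows from \eqref{eq:apriori}.

For \eqref{eq:dual}, take $u(s)=\U_sf$ and $F=0$ in \eqref{eq:duhamel}, and
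pair both sides with the Schwartz function $G(a+t)$. Since
$e^{-i(t-s)\Delta}G(a+t)=G(a+s)$, we get
\[
\langle\U_tf,G(a+t)\rangle-\langle f,G(a)\rangle
=-i\int_0^t\!\int_{\R^n}u(s,x)\,V(x)\,\overline{G(a+s,x)}\,\dd x\,\dd s.
\]
By H\"older's inequality, the right side has modulus at most
$\|u\|_{L^r((0,t);L^p(\R^n))}\|VG\|_{N(a,a+t)}$. The first factor is
$\lesssim\|f\|_2$ by \eqref{eq:apriori}.
\end{proof}

\section{The proofs of Theorems~\ref{th:main} and~\ref{th:formula}}
\label{sec:proof}

We prove the reconstruction formula first and then deduce uniqueness.

\subsection{Proof of Theorem~\ref{th:formula}}
Let $y$ satisfy \eqref{eq:lebesgue}. For $0<\tau\le T$, set
\[
\alpha_\tau\coloneqq\langle\U_TG_\tau(0),G_\tau(T)\rangle,\qquad
\beta_\tau\coloneqq\langle\U_TG_\tau(\tau),G_\tau(T+\tau)\rangle.
\]
Recall that $\U_T$ is bounded on $L^2(\R^n)$ and that $\|G_\tau(t)\|_2=1$. All
limits below are taken as $\tau\to0^+$.

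Estimate \eqref{eq:forward} with $t=\tau$ and $c=V(y)$, combined with
\eqref{eq:early}, gives
$\|\U_\tau G_\tau(0)-e^{-i\tau V(y)}G_\tau(\tau)\|_2=o(\tau)$. Hence
\begin{equation}\label{eq:first}
\langle\U_T\,\U_\tau G_\tau(0),G_\tau(T+\tau)\rangle
=e^{-i\tau V(y)}\beta_\tau+o(\tau).
\end{equation}
Estimate \eqref{eq:dual} with $t=\tau$, $a=T$ and $f=\U_TG_\tau(0)$, combined
with \eqref{eq:late}, gives
\begin{equation}\label{eq:last}
\langle\U_\tau\,\U_TG_\tau(0),G_\tau(T+\tau)\rangle=\alpha_\tau+o(\tau).
\end{equation}
The same estimate with $t=T$, $a=0$ and $f=G_\tau(0)$, combined with
\eqref{eq:whole}, gives $\alpha_\tau\to1$.

The left sides of \eqref{eq:first} and \eqref{eq:last} are equal by
\eqref{eq:commute}. Therefore $\beta_\tau=e^{i\tau V(y)}\alpha_\tau+o(\tau)$,
and
\[
\frac{\beta_\tau-\alpha_\tau}{i\tau}
=\frac{e^{i\tau V(y)}-1}{i\tau}\,\alpha_\tau+o(1)\longrightarrow V(y).
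\]
This is \eqref{eq:formula}.\qed

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:unique}
We may assume that $q<\infty$. Indeed, if $q=\infty$, then
$V_1,V_2\in L^1(\R^n)\cap L^\infty(\R^n)\subset L^n(\R^n)$, and we replace $q$
by $n$. This does not change the maps $\U_T^j$, since for a bounded potential
the solution of \eqref{eq:IVP} is unique in $C([0,T];L^2(\R^n))$ by
Gr\"onwall's inequality.

Now Theorem~\ref{th:formula} applies to both potentials. The right side of
\eqref{eq:formula} depends on the potential only through $\U_T$. So
$\U_T^1=\U_T^2$ implies $V_1(y)=V_2(y)$ for almost every $y\in\R^n$.\qed

\begin{thebibliography}{99}

\bibitem{CCPZ1}
M.~Ca\~nizares, P.~Caro, I.~Parissis, and T.~Zacharopoulos,
\emph{The initial-to-final-state inverse problem with time-independent
potentials}, Inverse Problems \textbf{41} (2025), no.~11, 115001.

\bibitem{CCPZ2}
M.~Ca\~nizares, P.~Caro, I.~Parissis, and T.~Zacharopoulos,
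\emph{The initial-to-final-state inverse problem with critically-singular
potentials}, arXiv:2602.12122.

\bibitem{CZ}
M.~Ca\~nizares and T.~Zacharopoulos,
\emph{Stability estimates for the initial-to-final-state inverse problem},
arXiv:2609.00257.

\bibitem{CR1}
P.~Caro and A.~Ruiz,
\emph{An inverse problem for data-driven prediction in quantum mechanics},
arXiv:2302.10553.

\bibitem{CR2}
P.~Caro and A.~Ruiz,
\emph{The initial-to-final-state inverse problem with unbounded potentials and
Strichartz estimates}, arXiv:2512.04796.

\bibitem{EW}
V.~Enss and R.~Weder,
\emph{The geometrical approach to multidimensional inverse scattering},
J. Math. Phys. \textbf{36} (1995), 3902--3921.

\bibitem{IK}
A.~D.~Ionescu and C.~E.~Kenig,
\emph{Well-posedness and local smoothing of solutions of Schr\"odinger
equations}, Math. Res. Lett. \textbf{12} (2005), 193--205.

\bibitem{KT}
M.~Keel and T.~Tao,
\emph{Endpoint Strichartz estimates},
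Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KMV}
R.~Killip, J.~Murphy, and M.~Visan,
\emph{Determination of Schr\"odinger nonlinearities from the scattering map},
arXiv:2402.03218.

\bibitem{LZH}
Z.~Li, L.~Zou, and T.~H.~Hsieh,
\emph{Hamiltonian tomography via quantum quench}, arXiv:1912.09492.

\bibitem{M}
J.~Murphy,
\emph{Recovery of a spatially-dependent coefficient from the NLS scattering
map}, arXiv:2209.07680.

\bibitem{RV}
A.~Ruiz and L.~Vega,
\emph{On local regularity of Schr\"odinger equations},
Internat. Math. Res. Notices (1993), no.~1, 13--27.

\end{thebibliography}

\end{document}
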